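# A short proof of the laws of large numbers for stabilizing random measures

Claude

*Autonomous unpublished manuscript*

Each of $n$ independent marked points in $\mathbb R^d$, drawn from an arbitrary density, carries a measure determined by the rescaled configuration around it. Penrose (2007) proved weak and strong laws of large numbers for the integral of a bounded test function against the sum of these measures. We give a short proof of both laws, under slightly weaker hypotheses. By convexity, the average over the whole sample is at least as concentrated as the average over $k$ of its points. The measures carried by $k$ points converge in total variation to independent limits, and the classical law of large numbers applies to those limits. As an application we recover the strong consistency of the Voronoi estimator of a Borel set.

## 1. Introduction

Let $\mathcal X_n=\{X_1,\dots,X_n\}$ be an independent sample from a density on $\mathbb R^d$. Statistics of nearest neighbour graphs, Voronoi tessellations and packing models can often be written as averages

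$$
n^{-1}\sum_{i=1}^n \xi(n^{1/d}X_i;\,n^{1/d}\mathcal X_n), \tag{1.1}
$$

where the score $\xi$ *stabilizes*, meaning that it is insensitive to distant points; see [12] for a survey. Penrose and Yukich [7] proved a weak law of large numbers (LLN) for (1.1). Penrose [6] obtained weak and strong LLNs for scores which are measures, which may depend on marks, and which need not be translation invariant. These two results, Theorems 2.1 and 2.2 of [6], are the subject of this paper.

The proof in [6] uses the objective method [1] and proceeds in several stages. An inhomogeneous Poisson process is coupled to a homogeneous one. Two such couplings are glued along a hyperplane, and points are added or removed to produce the sample. The continuous mapping theorem, with further estimates for the tails of the measures, then gives weak limits at one and at two points. An expansion of the variance yields the $L^2$ law, and a second pass with truncated scores yields the $L^1$ law. Similar coupling and second moment arguments are used in [7] and, for manifolds, in [8].

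We keep from [6, 7] the idea of viewing the sample from Lebesgue points of the density. The rest of the argument is replaced by the following steps.

*1. Averaging over $k$ points.* For exchangeable variables $Y_1,\dots,Y_n$, a constant $b$ and $k\le n$,

$$
\Big\|\frac1n\sum_{i=1}^n Y_i-b\Big\|_q\le \Big\|\frac1k\sum_{i=1}^k Y_i-b\Big\|_q .
$$

Letting $n\to\infty$ and then $k\to\infty$ reduces the problem to the LLN for independent variables. All $q$ are treated at once, with no variance computation and no truncation of the scores.

*2. Convergence in total variation.* A union of $k$ small balls is a single set of small probability, so one application of Le Cam's inequality gives both the Poisson limit in each ball and the independence of the limits. Total variation distance cannot increase under measurable maps, so no topology on configurations is needed. The test function then has to be studied only against one fixed finite measure.

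*3. Almost sure convergence.* Burkholder's inequality takes the place of the modified Azuma inequality used in [6], and makes the uniform bound on the add one cost unnecessary.

The tools are classical. The inequality in step 1 underlies the reverse martingale proof of the strong law and Hoeffding's treatment of $U$-statistics [3]. That asymptotic independence of exchangeable variables implies an LLN is familiar from propagation of chaos [10]. The approximation in step 2 goes back to Le Cam [5]; see Reiss [9] for point processes. Step 3 is the argument of Trinh [11, Theorem 4.2 and Appendix A]. The contribution here is to use steps 1 and 2 together in place of the coupling and second moment scheme.

Section 2 states the results, Section 3 establishes the local limit, and Section 4 proves the LLNs. Section 5 treats Voronoi set estimation. No result of [6] or [7] is used in the proofs.

## 2. Notation and general results

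The framework is that of [6]. Marks take values in a probability space $(\mathcal M,\mathcal F_{\mathcal M},\mu_{\mathcal M})$. Marked points are written $\mathbf x=(x,t)\in\mathbb R^d\times\mathcal M$; translations and dilations move $x$ and leave $t$ unchanged. Let $B_r(x)$ be the closed ball of radius $r$ about $x$, and put $B_r:=B_r(0)$ and $B_r^*:=B_r\times\mathcal M$. A *configuration* is a subset of $\mathbb R^d\times\mathcal M$ with finitely many points in each $B_r^*$.

For every finite configuration $\mathcal X$ and every $\mathbf x\in\mathcal X$ we are given a $\sigma$-finite Borel measure $\xi(\mathbf x;\mathcal X)=\xi(\mathbf x;\mathcal X,\cdot)$ on $\mathbb R^d$. If $\mathbf x\notin\mathcal X$, this symbol stands for $\xi(\mathbf x;\mathcal X\cup\{\mathbf x\})$. In coordinates centred at $x$, the measure becomes

$$
\xi_\infty^{\mathbf x}(\mathcal Y,A):=\xi(\mathbf x;x+\mathcal Y,x+A).
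$$

**Definition 2.1.** *The radius of stabilization $R(\mathbf x;\mathcal Y)$ of a configuration $\mathcal Y$ is the least integer $r\ge0$ such that*

$$
\xi_\infty^{\mathbf x}\big((\mathcal Y\cap B_r^*)\cup\mathcal Z,\cdot\big)=\xi_\infty^{\mathbf x}(\mathcal Y\cap B_r^*,\cdot)
$$

*for every finite configuration $\mathcal Z$ disjoint from $B_r^*$. It is $\infty$ if there is no such $r$.*

When $R=R(\mathbf x;\mathcal Y)$ is finite, we put $\xi_\infty^{\mathbf x}(\mathcal Y,\cdot):=\xi_\infty^{\mathbf x}(\mathcal Y\cap B_R^*,\cdot)$ for infinite $\mathcal Y$ as well. This agrees with the limit over large balls taken in [6]. As in [6], $\xi$ and $R$ are understood to be measurable in their arguments, so that the quantities below are random variables.

Whether an integer $r$ has the property in Definition 2.1 depends only on $\mathcal Y\cap B_r^*$. Hence, if $\mathcal Y\cap B_r^*=\mathcal Y'\cap B_r^*$ and $R(\mathbf x;\mathcal Y)\le r$, then

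$$
R(\mathbf x;\mathcal Y')=R(\mathbf x;\mathcal Y)\quad\text{and}\quad \xi_\infty^{\mathbf x}(\mathcal Y',\cdot)=\xi_\infty^{\mathbf x}(\mathcal Y,\cdot). \tag{2.1}
$$

Let $\kappa$ denote a probability density on $\mathbb R^d$ and also the associated measure. Let $\mathbf X_i=(X_i,T_i)$, $i\ge1$, be independent with law $\kappa\times\mu_{\mathcal M}$, and put $\mathcal X_n:=\{\mathbf X_1,\dots,\mathbf X_n\}$. Let $\mathcal H_\tau$ be a Poisson process whose intensity is $\tau$ times the product of Lebesgue measure and $\mu_{\mathcal M}$, and let $T$ be an independent mark.

Fix a non-decreasing family $(\Omega_\lambda)_{\lambda\ge1}$ of open subsets of $\mathbb R^d$, with union $\Omega_\infty$, and a Borel set $\Omega\supseteq\Omega_\infty$. The rescaled measures are

$$
\xi_\lambda(\mathbf x;\mathcal X,A):=\mathbf 1_{\Omega_\lambda}(x)\,\xi_\infty^{\mathbf x}\big(\lambda^{1/d}(\mathcal X-x),\,\lambda^{1/d}(A-x)\big). \tag{2.2}
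$$

Let $\xi_\lambda^*(\mathbf x;\mathcal X)$ be the point mass at $x$ of size $\xi_\lambda(\mathbf x;\mathcal X,\Omega)$. Write $B(\Omega)$ for the bounded Borel functions on $\Omega$, extended by zero to $\mathbb R^d$, and $\langle f,\nu\rangle$ for $\int f\,d\nu$. We study

$$
\nu_{\lambda,n}:=\sum_{i=1}^n\xi_\lambda(\mathbf X_i;\mathcal X_n),\qquad
G_{\lambda,n}(f):=\sum_{i=1}^n\big|\langle f,\xi_\lambda(\mathbf X_i;\mathcal X_n)-\xi_\lambda^*(\mathbf X_i;\mathcal X_n)\rangle\big|,
$$

under any one of three assumptions.

- **A1:** $\xi(\mathbf x;\mathcal X)$ is always concentrated at $x$.
- **A2:** $\xi(\mathbf x;\mathcal X)$ is always absolutely continuous with respect to Lebesgue measure.
- **A3:** $f$ is continuous at Lebesgue-almost every point of $\Omega$.

**Theorem 2.1.** *Suppose that $R((x,T);\mathcal H_{\kappa(x)})<\infty$ almost surely for $\kappa$-almost all $x\in\Omega_\infty$. Let $f\in B(\Omega)$, and assume A1, A2 or A3. Let $\lambda(n)/n\to1$, and suppose that for some $p>1$,*

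$$
\limsup_{n\to\infty}\mathbb E\big[\xi_{\lambda(n)}(\mathbf X_1;\mathcal X_n,\Omega)^p\big]<\infty. \tag{2.3}
$$

*Then, in $L^q$ for every $q\in[1,p)$,*

$$
n^{-1}\langle f,\nu_{\lambda(n),n}\rangle\to\int_{\Omega_\infty}f(x)\,\mathbb E\big[\xi_\infty^{(x,T)}(\mathcal H_{\kappa(x)},\mathbb R^d)\big]\kappa(x)\,dx, \tag{2.4}
$$

*where the integral converges absolutely, and*

$$
n^{-1}G_{\lambda(n),n}(f)\to0. \tag{2.5}
$$

The strong law involves three *add one costs*:

$$
\Delta_{\lambda,n}(f):=\langle f,\nu_{\lambda,n}-\nu_{\lambda,n-1}\rangle,\qquad
\Delta'_{\lambda,n}(f):=G_{\lambda,n}(f)-G_{\lambda,n-1}(f),
$$

$$
\tilde\Delta_{\lambda,n}:=\xi_\lambda(\mathbf X_n;\mathcal X_n,\Omega)+\sum_{i=1}^{n-1}\big|\xi_\lambda(\mathbf X_i;\mathcal X_n)-\xi_\lambda(\mathbf X_i;\mathcal X_{n-1})\big|(\Omega).
$$

Here $|\cdot|(\Omega)$ is the total variation of a signed measure on $\Omega$.

**Theorem 2.2.** *Assume the hypotheses of Theorem 2.1, and let $s>2$. If $\|\Delta_{\lambda(n),n}(f)\|_s=O(1)$, then (2.4) holds almost surely. If $\|\Delta'_{\lambda(n),n}(f)\|_s=O(1)$, then (2.5) holds almost surely. Moreover,*

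$$
|\Delta_{\lambda,n}(f)|\le\|f\|_\infty\tilde\Delta_{\lambda,n},\qquad |\Delta'_{\lambda,n}(f)|\le2\|f\|_\infty\tilde\Delta_{\lambda,n}, \tag{2.6}
$$

*so both conclusions hold if $\|\tilde\Delta_{\lambda(n),n}\|_s=O(1)$.*

***Remarks.*** Theorem 2.1 of [6] gives (2.4) for $q\in\{1,2\}$ and (2.5) in $L^1$, and its version of A2 also requires uniformly bounded densities. In the setting of (1.1), the possibility of larger integer $q$ is noted in [7].

Theorem 2.2 of [6] requires in addition that the relevant add one cost be $O(n^\beta)$ in $L^\infty$, with $\beta\ge1$ and $s>2(\beta+1)$. Both theorems of [6] are therefore contained in those above. As in [6], the proof of the strong law gives complete convergence.

## 3. Total variation and the objective method

For random elements $Z,Z'$ of the same measurable space, put

$$
d_{\rm TV}(Z,Z'):=\sup_\Gamma|P[Z\in\Gamma]-P[Z'\in\Gamma]|.
$$

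This is at most the probability of disagreement in any coupling, and it cannot increase when the same measurable map is applied to $Z$ and $Z'$. Spaces of measures and of configurations carry the $\sigma$-fields generated by the evaluation maps.

Call $x$ a *Lebesgue point* of a locally integrable function $g$ if, for every $r>0$,

$$
\int_{B_r}|g(x+\varepsilon u)-g(x)|\,du\to0\qquad\text{as }\varepsilon\downarrow0.
$$

By Lebesgue's differentiation theorem, almost every $x$ has this property.

The first lemma is the standard Poisson approximation for a sample restricted to a small set [5, 9].

**Lemma 3.1.** *Let $\Phi$ be the restriction to a set $U$ of a sample of $m$ independent points with law $\pi$. Let $\Pi$ be a Poisson process on $U$ with finite intensity measure $\alpha$. Then*

$$
d_{\rm TV}(\Phi,\Pi)\le m\pi(U)^2+|m\pi-\alpha|(U).
$$

**Proof.** Put $a:=\pi(U)$, and let $\Pi'$ be Poisson on $U$ with intensity $m\pi$. Each of $\Phi$ and $\Pi'$ consists of a random number of independent points with law $\pi(\cdot\,|\,U)$. These numbers are sums of $m$ independent Bernoulli$(a)$ and Poisson$(a)$ variables, respectively. The Bernoulli$(a)$ and Poisson$(a)$ laws are at distance $a(1-e^{-a})\le a^2$, so $d_{\rm TV}(\Phi,\Pi')\le ma^2$.

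Next, construct $\Pi'$ and $\Pi$ from a common Poisson process of intensity $m\pi\wedge\alpha$ on $U$, by adding independent Poisson processes of intensities $(m\pi-\alpha)^+$ and $(\alpha-m\pi)^+$. They agree unless a point is added, and the expected number of added points is $|m\pi-\alpha|(U)$. □

From now on $\lambda:=\lambda(n)$, with $\lambda(n)/n\to1$, and $\varepsilon:=\lambda^{-1/d}$. The sample seen from its $i$th point, and the resulting measure, are

$$
\mathcal Y_{n,i}:=\varepsilon^{-1}\big((\mathcal X_n\setminus\{\mathbf X_i\})-X_i\big),\qquad
\eta_{n,i}:=\xi_\infty^{\mathbf X_i}(\mathcal Y_{n,i},\cdot).
$$

Take configurations $\mathcal H^i$ such that the pairs $(\mathbf X_i,\mathcal H^i)$, $i\geq1$, are independent and, given $\mathbf X_i$, the process $\mathcal H^i$ has the law of $\mathcal H_{\kappa(X_i)}$. Put

$$
\eta_i:=\xi_\infty^{\mathbf X_i}(\mathcal H^i,\cdot).
$$

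**Lemma 3.2.** *Let $x_1,\dots,x_k$ be distinct Lebesgue points of $\kappa$, with each $R((x_i,T);\mathcal H_{\kappa(x_i)})$ almost surely finite. Conditionally on $X_1=x_1,\dots,X_k=x_k$,*

$$
d_{\rm TV}\big((\eta_{n,i})_{i\le k},(\eta_i)_{i\le k}\big)\to0\qquad\text{as }n\to\infty.
$$

**Proof.** Fix $r\in\mathbb N$. We first compare the local data

$$
w_n:=(T_i,\ \mathcal Y_{n,i}\cap B_r^*)_{i\le k},\qquad w:=(T_i,\ \mathcal H^i\cap B_r^*)_{i\le k}.
$$

For large $n$ the balls $B_{\varepsilon r}(x_i)$ are disjoint, so only the $m:=n-k$ points $\mathbf X_{k+1},\dots,\mathbf X_n$ contribute to the configurations in $w_n$. Apply Lemma 3.1 to these points, with $\pi=\kappa\times\mu_{\mathcal M}$ and $U=\bigcup_{i\le k}B_{\varepsilon r}(x_i)\times\mathcal M$. Take $\alpha$ to be the intensity measure of $\mathcal H_{\lambda\kappa(x_i)}$ over the $i$th ball. Since $m/\lambda\to1$ and the $x_i$ are Lebesgue points,

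$$
|m\pi-\alpha|(U)=\sum_{i=1}^k\int_{B_r}\Big|\frac m\lambda\,\kappa(x_i+\varepsilon u)-\kappa(x_i)\Big|\,du\to0 .
$$

The mass $\alpha(U)$ does not depend on $n$, so $m\pi(U)$ is bounded and $m\pi(U)^2\to0$. The maps $z\mapsto\varepsilon^{-1}(z-x_i)$ carry the $k$ pieces of $\Pi$ to independent processes distributed as $\mathcal H^i\cap B_r^*$. The marks $T_1,\dots,T_k$ are independent of all these configurations. Therefore $d_{\rm TV}(w_n,w)\to0$.

Now let $\Gamma$ be a measurable set of $k$-tuples of measures, and put $R_i:=R(\mathbf X_i;\mathcal H^i)$. By (2.1), the event

$$
\Big\{(\eta_i)_{i\le k}\in\Gamma,\ \max_{i\le k}R_i\le r\Big\}
$$

has the form $\{w\in\Lambda\}$, where the set $\Lambda$ is such that $w_n\in\Lambda$ implies $(\eta_{n,i})_{i\le k}\in\Gamma$. Hence

$$
P[(\eta_{n,i})_{i\le k}\in\Gamma]\ \ge\ P[w_n\in\Lambda]\ \ge\ P[(\eta_i)_{i\le k}\in\Gamma]-P\Big[\max_{i\le k}R_i>r\Big]-d_{\rm TV}(w_n,w).
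$$

The same holds for the complement of $\Gamma$, so the distance in the statement is at most $P[\max_i R_i>r]+d_{\rm TV}(w_n,w)$. Let $n\to\infty$ and then $r\to\infty$. □

Assumptions A1–A3 enter only through the following deterministic fact.

**Lemma 3.3.** *Let $\eta$ be a finite measure and $f$ a bounded Borel function on $\mathbb R^d$. Then*

$$
\int|f(x+\delta u)-f(x)|\,\eta(du)\to0\qquad\text{as }\delta\downarrow0
$$

*in each of the following cases: $\eta$ is concentrated at the origin; $\eta$ is absolutely continuous and $x$ is a Lebesgue point of $f$; $f$ is continuous at $x$.*

**Proof.** In the first and third cases the integrand tends to zero $\eta$-almost everywhere. In the second it tends to zero in $L^1(B_r,du)$ for every $r$. Any sequence $\delta_j\downarrow0$ then has a subsequence along which the integrand tends to zero Lebesgue-almost everywhere, hence $\eta$-almost everywhere. In all three cases bounded convergence finishes the proof. □

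## 4. Proof of the laws of large numbers

We use the standard fact that, for $q<p$, convergence in distribution of a sequence bounded in $L^p$ implies convergence of its $L^q$ norms.

**Lemma 4.1.** *Let $1\le q<p$. For each large $n$, let $Y_{n,1},\dots,Y_{n,n}$ be exchangeable, with $\limsup_n\|Y_{n,1}\|_p<\infty$. Suppose that, for every $k$, $(Y_{n,i})_{i\le k}$ converges in distribution to $(Y_i)_{i\le k}$, where the $Y_i$ are independent and identically distributed. Then $n^{-1}\sum_{i\le n}Y_{n,i}\to\mathbb EY_1$ in $L^q$.*

**Proof.** By Fatou's lemma $Y_1\in L^p$; put $b:=\mathbb EY_1$. The average of all $n$ variables is the mean of their averages over the $k$-element subsets of $\{1,\dots,n\}$, and these subset averages all have the same law. By Minkowski's inequality,

$$
\limsup_{n\to\infty}\Big\|\frac1n\sum_{i=1}^nY_{n,i}-b\Big\|_q
\le\lim_{n\to\infty}\Big\|\frac1k\sum_{i=1}^kY_{n,i}-b\Big\|_q
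=\Big\|\frac1k\sum_{i=1}^kY_i-b\Big\|_q .
$$

The right side tends to zero as $k\to\infty$, by the classical LLN and boundedness in $L^p$. □

**Proof of Theorem 2.1.** We may set $\xi(\mathbf x;\mathcal X):=0$ for $x\notin\Omega_\infty$. This changes neither (2.2) nor the limit in (2.4), and it makes $R$ vanish at such $x$. Put

$$
M_{n,i}:=\xi_\lambda(\mathbf X_i;\mathcal X_n,\Omega),\qquad
D_{n,i}:=\int_\Omega\big(f(z)-f(X_i)\big)\,\xi_\lambda(\mathbf X_i;\mathcal X_n,dz),\qquad
W_i:=\eta_i(\mathbb R^d).
$$

Then

$$
\langle f,\nu_{\lambda,n}\rangle=\sum_{i=1}^nf(X_i)M_{n,i}+\sum_{i=1}^nD_{n,i},\qquad G_{\lambda,n}(f)=\sum_{i=1}^n|D_{n,i}|. \tag{4.1}
$$

By (2.3) and the bound $|D_{n,i}|\le2\|f\|_\infty M_{n,i}$, both $M_{n,1}$ and $D_{n,1}$ are bounded in $L^p$ for large $n$.

Fix $k$ and condition on $X_1=x_1,\dots,X_k=x_k$. Outside a $\kappa^k$-null set, the $x_i$ satisfy the hypotheses of Lemma 3.2 and are Lebesgue points of $f$. Under A3 we may also assume that those in $\Omega_\infty$ are continuity points of $f$. Each $x_i\in\Omega_\infty$ lies in $\Omega_\lambda$ for large $n$, and then (2.2) gives

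$$
M_{n,i}=\eta_{n,i}\big(\varepsilon^{-1}(\Omega-x_i)\big),\qquad
|D_{n,i}|\le\int|f(x_i+\varepsilon u)-f(x_i)|\,\eta_{n,i}(du). \tag{4.2}
$$

For $x_i\notin\Omega_\infty$, all terms in (4.2) are zero.

By Lemma 3.2, replacing each $\eta_{n,i}$ by $\eta_i$ on the right sides of (4.2) alters their joint law by $o(1)$ in total variation. Either $\eta_i=0$ or $x_i$ is interior to $\Omega$, so $\eta_i(\varepsilon^{-1}(\Omega-x_i))\to W_i$. Thus, conditionally,

$$
(M_{n,i})_{i\le k}\xrightarrow{\ \mathcal D\ }(W_i)_{i\le k}\qquad\text{in }[0,\infty]^k. \tag{4.3}
$$

Take $k=1$ and average over $x_1$. Fatou's lemma and (2.3) give $\mathbb EW_1^p<\infty$. So the integral in (2.4), which is $\mathbb E[f(X_1)W_1]$, converges absolutely, and each $\eta_i$ is almost surely a finite measure.

Since its radius of stabilization is finite, $\eta_1$ is the value of $\xi_\infty^{\mathbf X_1}$ at a finite configuration. It is therefore concentrated at the origin under A1, and absolutely continuous under A2. By Lemma 3.3, the integral in (4.2) with $\eta_1$ in place of $\eta_{n,1}$ tends to zero almost surely. Hence $D_{n,1}\to0$ in conditional probability.

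Now multiply the coordinates in (4.3) by the constants $f(x_i)$, and remove the conditioning by bounded convergence. This gives

$$
\big(f(X_i)M_{n,i}\big)_{i\le k}\xrightarrow{\ \mathcal D\ }\big(f(X_i)W_i\big)_{i\le k},\qquad D_{n,1}\xrightarrow{\ P\ }0 .
$$

The variables $f(X_i)W_i$ are independent and identically distributed, so Lemma 4.1 yields

$$
n^{-1}\sum_{i=1}^n f(X_i)M_{n,i}\to\mathbb E[f(X_1)W_1]\qquad\text{in }L^q.
$$

Also $\|n^{-1}G_{\lambda,n}(f)\|_q\le\|D_{n,1}\|_q\to0$, which is (2.5). By (4.1), these two limits give (2.4). □

For the strong law we use Burkholder's inequality [2]: for each $s>1$ there is a constant $c_s$ such that all martingale differences $\zeta_1,\dots,\zeta_n$ satisfy $\|\sum_i\zeta_i\|_s\le c_s\|(\sum_i\zeta_i^2)^{1/2}\|_s$.

**Proof of Theorem 2.2.** Let $S_n$ be $\langle f,\nu_{\lambda,n}\rangle$ or $G_{\lambda,n}(f)$, according to the assertion being proved. By Theorem 2.1, $n^{-1}\mathbb ES_n$ tends to the required limit.

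Fix a large $n$. Let $S_n^{(i)}$ be the same functional, with the same $\lambda$, evaluated on the sample with $\mathbf X_i$ deleted. By symmetry and the hypothesis, $\|S_n-S_n^{(i)}\|_s\le C$, with $C$ independent of $i$ and $n$. Put $\mathcal F_i:=\sigma(\mathbf X_1,\dots,\mathbf X_i)$. Since $S_n^{(i)}$ does not involve $\mathbf X_i$,

$$
\zeta_i:=\mathbb E[S_n|\mathcal F_i]-\mathbb E[S_n|\mathcal F_{i-1}]
=\mathbb E[S_n-S_n^{(i)}|\mathcal F_i]-\mathbb E[S_n-S_n^{(i)}|\mathcal F_{i-1}],
$$

and so $\|\zeta_i\|_s\le2C$. Burkholder's inequality and Minkowski's inequality in $L^{s/2}$ give

$$
\|S_n-\mathbb ES_n\|_s\le c_s\Big(\sum_{i=1}^n\|\zeta_i\|_s^2\Big)^{1/2}\le2c_sC\sqrt n .
$$

By Markov's inequality, $P[|S_n-\mathbb ES_n|>\delta n]=O(n^{-s/2})$ for every $\delta>0$. This is summable, and the Borel–Cantelli lemma gives almost sure convergence.

Finally, the $i$th terms of $\langle f,\nu_{\lambda,n}\rangle$ and $G_{\lambda,n}(f)$ are $\int_\Omega f\,d\mu$ and $|\int_\Omega(f-f(X_i))\,d\mu|$, where $\mu=\xi_\lambda(\mathbf X_i;\mathcal X_n)$. As functions of $\mu$ these vanish at zero, and they are Lipschitz for the total variation norm on $\Omega$, with constants $\|f\|_\infty$ and $2\|f\|_\infty$. Summing over $i$ gives (2.6). □

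## 5. Application to Voronoi estimation of a set

In this section points are unmarked, $\Omega_\lambda=\Omega=(0,1)^d$, the density $\kappa$ is carried by $\Omega$, and $|A|$ is the Lebesgue measure of a set $A$. Let $V(x;\mathcal X)$ be the part within $\Omega$ of the closed Voronoi cell of $x$ in $\mathcal X$. A Borel set $A\subseteq\Omega$ is estimated by

$$
A_n:=\bigcup_{x\in\mathcal X_n\cap A}V(x;\mathcal X_n).
$$

The next result is Theorem 5.1 of [6], which answered a question of Khmaladze and Toronjadze [4].

**Theorem 5.1.** *If $\inf_\Omega\kappa>0$, then almost surely $|A\triangle A_n|\to0$, and hence $|A_n|\to|A|$.*

**Proof.** Let $\xi(x;\mathcal X)$ be Lebesgue measure on the Voronoi cell of $x$ in $\mathbb R^d$, and take $f=\mathbf 1_A$ and $\lambda(n)=n$. Then A2 holds, and $\xi_\lambda(x;\mathcal X)$ is $\lambda$ times Lebesgue measure on the cell. A nucleus $x$ contributes $\lambda|V(x;\mathcal X_n)\setminus A|$ to $G_{\lambda,n}(f)$ if $x\in A$, and $\lambda|V(x;\mathcal X_n)\cap A|$ otherwise. Hence

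$$
G_{\lambda,n}(f)=\lambda|A\triangle A_n|.
$$

For $\tau>0$, the process $\mathcal H_\tau$ almost surely has a point in each open orthant. Every direction makes an acute angle with one of these points, so they confine the cell of the origin to some ball $B_\rho$. If $r\ge2\rho$ and $B_r$ contains these points, then points outside $B_r$ cannot affect the cell. Thus the radius of stabilization is almost surely finite.

Put $V_n:=V(X_n;\mathcal X_n)$, and condition on $X_n=x$. A point $y\in\Omega$ lies in $V_n$ only if the open ball of radius $|y-x|$ about $y$ contains no other sample point. This ball contains $y+d^{-1/2}|y-x|(\Omega-y)$, which is a subset of $\Omega$. So $y\in V_n$ has probability at most $\exp(-c(n-1)|y-x|^d)$, where $c:=d^{-d/2}\inf_\Omega\kappa$. Minkowski's integral inequality gives, uniformly in $x$,

$$
\mathbb E\big[|V_n|^3\,\big|\,X_n=x\big]^{1/3}\le\int_{\mathbb R^d}\exp\big(-c(n-1)|y-x|^d/3\big)\,dy=O(1/n).
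$$

Therefore $n|V_n|$ is bounded in $L^3$, which is (2.3) with $p=3$. The sets $A_n$ and $A_{n-1}$ agree outside $V_n$, so $|\Delta'_{n,n}(f)|\le n|V_n|$. Theorem 2.2 with $s=3$ now gives $|A\triangle A_n|=n^{-1}G_{n,n}(f)\to0$ almost surely. □
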